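\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Blow-up of solutions to Nakao's problem\\ via a single pair of test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the blow-up theorem and the lifespan estimate of Chen and Reissig for Nakao's problem, which couples a semilinear damped wave equation to a semilinear wave equation in $\R^n$. Each equation is tested once and the two relations are added. For suitable amplitudes of the test functions, the resulting integrand has a pointwise upper bound that does not involve the solution, and all lifespan exponents are read off from the initial term. We use no iteration and no H\"older inequality, and we do not estimate any space-time norm of the solution. A change of scale in the same argument enlarges the blow-up range.
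\medskip\\
\textbf{AMS Classification (2010)} Primary 35L52; Secondary 35B44
\end{abstract}

\section{Introduction}
The subject of this note is the lifespan of solutions to the weakly coupled system
\begin{equation}\label{Nakao}
\begin{cases}
u_{tt}-\Delta u+u_t=|v|^p,&x\in\R^n,\ t>0,\\
v_{tt}-\Delta v=|u|^q,&x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\varepsilon(u_0,u_1,v_0,v_1)(x),&x\in\R^n,
\end{cases}
\end{equation}
with $p,q>1$ and $\varepsilon>0$. Nakao asked which relation between $p$ and $q$ separates global existence for small data from blow-up (see \cite{W}).

Two neighbouring systems serve as points of reference. If neither equation has friction, the threshold is
\[
\max\left\{\frac{p+2+q^{-1}}{pq-1},\frac{q+2+p^{-1}}{pq-1}\right\}=\frac{n-1}{2};
\]
see \cite{DGM,ISW} and the references there. If both equations have friction, it is
\[
\alpha_{\mathrm{DW}}:=\max\left\{\frac{p+1}{pq-1},\frac{q+1}{pq-1}\right\}=\frac n2;
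\]
see \cite{SW,NW}.

For the mixed system \eqref{Nakao}, Wakasugi \cite{W} used the test function method of \cite{MP,Z} to prove blow-up when $\alpha_{\mathrm{DW}}\geqslant n/2$ or $(q+2)/(pq-1)\geqslant n-1$. Chen and Reissig \cite{CR} detected the influence of the wave front. By an iteration with a slicing procedure they proved blow-up, with an upper bound for the lifespan, under the condition
\begin{equation}\label{Cond}
\alpha_{\mathrm N}:=\max\left\{\frac{q/2+1}{pq-1},\frac{2+p^{-1}}{pq-1},\frac{1/2+p}{pq-1}-\frac12\right\}>\frac{n-1}{2}.
\end{equation}
Kita and Kusaba \cite{KK} then covered the subcritical ranges of both papers by a test function argument based on special solutions of the wave equation, a technique developed by Ikeda, Sobajima and Wakasa \cite{ISW}. These two works are the closest to ours. Recently, Chen \cite{C} found the sharp lifespan for $n=1$, and Georgiev and Kita \cite{GK} determined the critical curve for $n=3$.

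Our aim is a simpler proof of the main theorem of \cite{CR}. The usual arguments pass estimates back and forth between the two equations. We add the equations instead, with weights that are powers of the time scale $T$. Each nonlinearity then absorbs, point by point, the linear term produced by the other equation. The powers of $T$ that make this work are exactly the lifespan exponents of \cite{CR}. The complete proof is Section~\ref{Sec3}, and it relies on no outside result.

\section{Main results}
We use the notion of solution from \cite{CR}.

\begin{defn}\label{Def}
Let $(u_0,u_1),(v_0,v_1)\in H^1(\R^n)\times L^2(\R^n)$. An energy solution of \eqref{Nakao} on $[0,T_*)$ is a pair
\[
u,v\in\mathcal C([0,T_*),H^1(\R^n))\cap\mathcal C^1([0,T_*),L^2(\R^n))
\]
with $|u|^q,|v|^p\in L^1_{\mathrm{loc}}([0,T_*)\times\R^n)$ and $(u,v)(0,\cdot)=\varepsilon(u_0,v_0)$, such that
\begin{align*}
\int_{\R^n}(u_t\phi)(T,x)\dd x+\int_0^T\!\!\int_{\R^n}\big(-u_t\phi_t+u_t\phi+\nabla u\cdot\nabla\phi-|v|^p\phi\big)\dd x\dd t&=\varepsilon\int_{\R^n}u_1\phi(0,x)\dd x,\\
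\int_{\R^n}(v_t\psi)(T,x)\dd x+\int_0^T\!\!\int_{\R^n}\big(-v_t\psi_t+\nabla v\cdot\nabla\psi-|u|^q\psi\big)\dd x\dd t&=\varepsilon\int_{\R^n}v_1\psi(0,x)\dd x
\end{align*}
for all $T\in(0,T_*)$ and all $\phi,\psi\in\mathcal C_0^\infty([0,T_*)\times\R^n)$.
\end{defn}

Our standing hypothesis is that of \cite[Theorem 2.1]{CR}, without the restriction $p,q\leqslant n/(n-2)$ for $n\geqslant3$. That restriction serves only for local existence.
\begin{itemize}
\item[(H)] We have $n\geqslant1$ and $p,q>1$. The data are nonnegative and supported in $B_R$, with $u_0\not\equiv0$ and $v_1\not\equiv0$. The pair $(u,v)$ is an energy solution with lifespan $T(\varepsilon)\in(0,\infty]$, and it is supported in
\[
\K:=\{(t,x):t\geqslant0,\ |x|\leqslant R+t\}.
\]
\end{itemize}
We keep the notation of \cite{CR} for the exponents:
\begin{align*}
F_1&:=\frac{2+p^{-1}}{pq-1}-\frac{n-1}{2},& F_2&:=\frac{1+2q^{-1}}{pq-1}-\frac{n-1}{q},\\
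F_3&:=\frac{2+q}{pq-1}-n+1,& F_4&:=\frac{1+2p}{pq-1}-n.
\end{align*}

\begin{prop}\label{Prop1}
Assume {\rm(H)}. There is a constant $C$, independent of $\varepsilon$ and $T$, such that
\[
\varepsilon\left(T^{F_1}+T^{F_3}+T^{F_4}\right)\leqslant C\quad\text{whenever } 1\leqslant T<T(\varepsilon).
\]
\end{prop}

The theorem of Chen and Reissig follows at once.

\begin{theorem}\label{Thm}
Assume {\rm(H)} and \eqref{Cond}. Then $F:=\max\{F_1,F_2,F_3,F_4\}$ is positive, the solution blows up in finite time, and
\[
T(\varepsilon)\leqslant C\varepsilon^{-1/F}\quad\text{for all }\varepsilon\in(0,1],
\]
with $C$ independent of $\varepsilon$. Moreover, $F=\max\{F_3,F_4\}$ for $n=1$, $F=\max\{F_1,F_4\}$ for $n=3,4$, and $F=F_1$ for $n\geqslant5$.
\end{theorem}

\begin{remark}
In \cite{CR} the maximum $F$ is identified with $F_1$ also for $n=4$. This can fail: for $p=3/2$ and $q=1.01$ one has $F_4>F_1$. The estimate with $F_1$ stated there nevertheless follows from Theorem~\ref{Thm}. Indeed, for $n=4$ and $p\leqslant2$, the inequality $F_4>0$ implies $F_1=(F_4+4)/p-3/2>0$. Hence $0<F_1\leqslant F$, and $\varepsilon^{-1/F}\leqslant\varepsilon^{-1/F_1}$ for $\varepsilon\leqslant1$.
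\end{remark}

\subsection{Hyperbolic scale versus parabolic scale}
Proposition~\ref{Prop1} comes from test functions on the scale $|x|\lesssim T$. On the scale $|x|\lesssim\sqrt T$ the same computation gives a complement, which is not needed for Theorem~\ref{Thm}. Put
\[
G_1:=\frac{2+2p^{-1}}{pq-1}-\frac{n-1}{2},\qquad G_3:=\frac{2+2q}{pq-1}-n,\qquad G_4:=\frac{2+2p}{pq-1}-n.
\]

\begin{prop}\label{Prop2}
Assume {\rm(H)} and $G:=\max\{G_1,G_3,G_4\}>0$. Then $T(\varepsilon)\leqslant C\varepsilon^{-2/G}$ for all $\varepsilon\in(0,1]$, with $C$ independent of $\varepsilon$.
\end{prop}

The condition $\max\{G_3,G_4\}>0$ is the known condition $\alpha_{\mathrm{DW}}>n/2$, while $G_1>0$ is weaker than $F_1>0$. For $n=3$, the set $\max\{G_1,G_4\}>0$ is the subcritical range of Georgiev and Kita \cite{GK}. The observation that the wave front drives $u$ on the parabolic scale is theirs. They use three-dimensional representation formulas and also treat the critical curve itself, which we do not. For $n=2$ and $n\geqslant4$ we know of no earlier source for the condition $G_1>0$.

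\subsection{Comparison with earlier proofs}
The proof in \cite{CR} needs two integral inequalities, the asymptotics of the eigenfunction of Yordanov and Zhang \cite{YZ}, a slicing procedure and estimates for six recursively defined sequences. It is run twice, from different initial bounds.

The test function approach of \cite{ISW,KK} avoids the iteration. (For the content of \cite{KK} we rely on the account in \cite{C}; we describe the method as set out in \cite{ISW}.) For a system such as \eqref{Nakao} it has four steps.
\begin{enumerate}
\item Cut-off functions and H\"older's inequality give two inequalities between weighted integrals of $|v|^p$ and $|u|^q$.
\item These are inserted into each other to bound the integrals from above.
\item A concentration lemma, proved with a special free wave and H\"older's inequality again, bounds the integral of $|v|^p$ from below.
\item Upper and lower bounds are compared, once for each lifespan exponent.
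\end{enumerate}
Here the four steps are replaced by the single pointwise inequality \eqref{Pointwise}, which is valid for all $n,p,q$ without case distinctions.

The free wave $w$ below and its use with a cut-off in time are taken from \cite[Section 2]{ISW}. Absorbing a linear term by Young's inequality is the basic device of \cite{MP,Z}. Our contribution is the pair \eqref{Pair}, which superposes a constant and the free wave and balances their amplitudes against the test function of the other equation.

\medskip
\noindent\textbf{Notation.} We set $\Box:=\partial_t^2-\Delta$, $r':=r/(r-1)$ and $B_R:=\{|x|\leqslant R\}$. Constants denoted by $C$, or implied by $\lesssim$, depend only on $n,p,q,R$ and $u_0,u_1,v_0,v_1$.

\section{Proof of Proposition \ref{Prop1} and Theorem \ref{Thm}}\label{Sec3}

\subsection{The test functions}
Let $1\leqslant T<T(\varepsilon)$, and let $\phi,\psi$ be smooth near $\K$ and vanish for $t\geqslant T$. Since $u$ and $v$ are supported in $\K$, these functions are admissible in Definition~\ref{Def}: multiply them by a cut-off equal to $1$ near $\K\cap\{t\leqslant T\}$. Integrating by parts and adding the two relations, we obtain
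\begin{equation}\label{Sum}
\varepsilon\int_{B_R}\big((u_0+u_1)\phi-u_0\phi_t+v_1\psi-v_0\psi_t\big)\big|_{t=0}\dd x=\iint_{\K\cap\{t\leqslant T\}}\E\dd x\dd t,
\end{equation}
where
\[
\E:=u\,(\Box\phi-\phi_t)-|u|^q\psi+v\,\Box\psi-|v|^p\phi.
\]

Define
\[
d:=t+2R-|x|,\qquad Q:=(t+2R)^2-|x|^2,\qquad w:=Q^{-\frac{n-1}{2}}.
\]
From $\Box Q=2(n+1)$ and $Q_t^2-|\nabla Q|^2=4Q$ we get $\Box Q^{-a}=2a(2a+1-n)Q^{-a-1}$, so $\Box w=0$. On $\K$ we have $d\geqslant R$ and $Q\geqslant(t+2R)d$. Therefore
\begin{equation}\label{w}
0<w\lesssim(t+2R)^{-\frac{n-1}{2}},\qquad 0\leqslant-w_t\leqslant(n-1)\frac wd\qquad\text{on }\K.
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$, and an integer $k\geqslant2\max\{p',q'\}$. With $\eta(t):=\chi(t/T)$ we choose
\begin{equation}\label{Pair}
\phi:=T^{F_4}\eta^k,\qquad\psi:=\big(T^{F_3}+T^{F_1}w\big)\eta^k.
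\end{equation}
The left-hand side of \eqref{Sum} becomes
\begin{equation}\label{Data}
\varepsilon\left(T^{F_4}\int_{B_R}(u_0+u_1)\dd x+T^{F_3}\int_{B_R}v_1\dd x+T^{F_1}\int_{B_R}(v_1w-v_0w_t)\big|_{t=0}\dd x\right).
\end{equation}
The three integrals are independent of $\varepsilon$ and $T$, and they are positive by (H) and \eqref{w}. It remains to bound the right-hand side of \eqref{Sum} by a constant.

\subsection{A pointwise estimate}
Let $\alpha:=(2p+1)/(pq-1)$ and $\beta:=(q+2)/(pq-1)$. Then $p\beta=\alpha+1$ and $q\alpha=\beta+2$, so
\begin{equation}\label{Exp}
F_4=\alpha-n=p\beta-n-1,\qquad F_3=\beta-n+1=q\alpha-n-1,\qquad F_1=\beta-\frac1p-\frac{n-1}{2}.
\end{equation}
For $j=1,2$ we have $|\partial_t^j\eta^k|\lesssim T^{-j}\eta^{k-2}$. These derivatives vanish unless $T/2\leqslant t\leqslant T$, and there $d\lesssim T$. Hence \eqref{w} gives, on $\K$,
\begin{equation}\label{Boxw}
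|\Box(w\eta^k)|=|2w_t\,\partial_t\eta^k+w\,\partial_t^2\eta^k|\lesssim T^{-\frac{n+1}{2}}d^{-1}\eta^{k-2}.
\end{equation}
By \eqref{Exp} and \eqref{Boxw}, the four coefficients in $\E$ satisfy
\begin{equation}\label{Four}
\begin{aligned}
|\Box\phi-\phi_t|&\lesssim T^{\alpha-n-1}\eta^{k-2},&\qquad\psi&\geqslant T^{q\alpha-n-1}\eta^k,\\
|\Box\psi|&\lesssim T^{\beta-n-1}\big(1+T^{1/p'}d^{-1}\big)\eta^{k-2},&\phi&=T^{p\beta-n-1}\eta^k.
\end{aligned}
\end{equation}
Put $X:=T^\alpha|u|\eta^{k-2}$ and $Y:=T^\beta|v|\eta^{k-2}$. By the choice of $k$, both $\eta^{(k-2)q}$ and $\eta^{(k-2)p}$ are at most $\eta^k$. Young's inequality, in the form $az-z^r\leqslant a^{r'}$ for $a,z\geqslant0$, now yields
\begin{equation}\label{Pointwise}
T^{n+1}\E\leqslant\big(CX-X^q\big)+\Big(C\big(1+T^{1/p'}d^{-1}\big)Y-Y^p\Big)\lesssim1+Td^{-p'}\qquad\text{on }\K.
\end{equation}

\subsection{The lifespan estimate}
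We integrate \eqref{Pointwise}, first in $t$ for fixed $x\in B_{R+T}$. Since $\partial_td=1$, $d\geqslant R$ and $p'>1$,
\[
\iint_{\K\cap\{t\leqslant T\}}\E\dd x\dd t\lesssim T^{-n-1}|B_{R+T}|\left(T+T\int_R^\infty s^{-p'}\dd s\right)\lesssim1.
\]
Together with \eqref{Sum} and \eqref{Data}, this proves Proposition~\ref{Prop1}.\qed

\medskip
Condition \eqref{Cond} says that $\max\{F_3/2,F_1,F_4/2\}>0$. Since $F_2=F_3/q$, it follows that $F=\max\{F_1,F_3,F_4\}>0$. Proposition~\ref{Prop1} then gives $T(\varepsilon)\leqslant\max\{1,(C/\varepsilon)^{1/F}\}$, which is the asserted estimate. The description of $F$ by dimension follows from
\[
F_3-F_1=\frac1p-\frac{n-1}{2},\qquad F_4-F_1=\Big(2+\frac1p\Big)\frac{p-1}{pq-1}-\frac{n+1}{2}<3-\frac{n+1}{2}.
\]
This proves Theorem~\ref{Thm}.\qed

\section{Proof of Proposition \ref{Prop2}}
Let $L\geqslant\max\{2,R\}$ with $L^2<T(\varepsilon)$. We use \eqref{Sum} with $T=L^2$ and
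\[
\phi:=L^{G_4}\zeta^k,\qquad\psi:=L^{G_3}\zeta^k+L^{G_1}w\eta^k,
\]
where now $\zeta:=\chi(t/L^2)\chi(|x|/(4L))$ and $\eta:=\chi(t/L)$. On $\K\cap\{t\leqslant L\}$ we have $\zeta=1$. Hence $\eta\leqslant\zeta$ on $\K$, and the left-hand side of \eqref{Sum} is \eqref{Data} with $L^{G_j}$ in place of $T^{F_j}$.

Redefine $\alpha:=(2p+2)/(pq-1)$ and $\beta:=(2q+2)/(pq-1)$. Then
\[
G_4=\alpha-n=p\beta-n-2,\qquad G_3=\beta-n=q\alpha-n-2,\qquad G_1=\beta-\frac2p-\frac{n-1}{2}.
\]
We have $|\partial_t\zeta^k|+|\Box\zeta^k|\lesssim L^{-2}\zeta^{k-2}$, and \eqref{Boxw} holds with $L$ in place of $T$. Thus, on $\K$, the estimates \eqref{Four} are replaced by
\begin{align*}
|\Box\phi-\phi_t|&\lesssim L^{\alpha-n-2}\zeta^{k-2},&\psi&\geqslant L^{q\alpha-n-2}\zeta^k,\\
|\Box\psi|&\lesssim L^{\beta-n-2}\big(1+L^{2/p'}d^{-1}\big)\zeta^{k-2},&\phi&=L^{p\beta-n-2}\zeta^k.
\end{align*}
As in \eqref{Pointwise}, with $X:=L^\alpha|u|\zeta^{k-2}$ and $Y:=L^\beta|v|\zeta^{k-2}$, we get $L^{n+2}\E\lesssim1+L^2d^{-p'}$. Moreover, $\E$ vanishes for $|x|\geqslant4L$. Therefore
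\[
\varepsilon\big(L^{G_1}+L^{G_3}+L^{G_4}\big)\lesssim L^{-n-2}|B_{4L}|\left(L^2+L^2\int_R^\infty s^{-p'}\dd s\right)\lesssim1.
\]
It follows that $T(\varepsilon)\leqslant\max\{4,R^2,(C/\varepsilon)^{2/G}\}$, which proves the proposition.\qed

\begin{thebibliography}{99}
\bibitem{C} W. Chen, Sharp lifespan estimates for Nakao's problem in one space dimension, arXiv:2607.14736 (2026).
\bibitem{CR} W. Chen, M. Reissig, Blow-up of solutions to Nakao's problem via an iteration argument, \emph{J. Differential Equations} 275 (2021), 733--756. Statements are quoted from arXiv:2001.01533.
\bibitem{DGM} D. Del Santo, V. Georgiev, E. Mitidieri, Global existence of the solutions and formation of singularities for a class of hyperbolic systems, in: \emph{Geometrical Optics and Related Topics}, Birkh\"auser, 1997, 117--140.
\bibitem{GK} V. Georgiev, K. Kita, Critical exponent for Nakao's problem in three space dimensions, arXiv:2611.33800 (2026).
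\bibitem{ISW} M. Ikeda, M. Sobajima, K. Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems, \emph{J. Differential Equations} 267 (2019), 5165--5201; arXiv:1807.03937.
\bibitem{KK} K. Kita, R. Kusaba, A remark on the blowing up of solutions to Nakao's problem, \emph{J. Math. Anal. Appl.} 513 (2022), 126199.
\bibitem{MP} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} 234 (2001).
\bibitem{NW} K. Nishihara, Y. Wakasugi, Critical exponent for the Cauchy problem to the weakly coupled damped wave system, \emph{Nonlinear Anal.} 108 (2014), 249--259.
\bibitem{SW} F. Sun, M. Wang, Existence and nonexistence of global solutions for a nonlinear hyperbolic system with damping, \emph{Nonlinear Anal.} 66 (2007), 2889--2910.
\bibitem{W} Y. Wakasugi, A note on the blow-up of solutions to Nakao's problem, in: \emph{New Trends in Analysis and Interdisciplinary Applications}, Birkh\"auser, 2017, 545--551.
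\bibitem{YZ} B. T. Yordanov, Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, \emph{J. Funct. Anal.} 231 (2006), 361--374.
\bibitem{Z} Q. S. Zhang, A blow-up result for a nonlinear wave equation with damping: the critical case, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 109--114.
\end{thebibliography}
\end{document}
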